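\documentclass[leqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HC}{HC}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\numberwithin{equation}{section}

\title[A short proof of Coble duality]{A short proof of Coble duality for Jacobian Kummer fourfolds}
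\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We give a short proof of the theorem of Agostini, Beri, Giovenzana and R\'ios Ortiz on the two dual models in $\PP^8$ of the generalized Kummer fourfold of a Jacobian surface. One Koszul complex produces the second model, shows where it is an embedding, and identifies its image with the singular locus of a secant variety. We also prove that the first model embeds the singular Jacobian Kummer variety in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian surface. Adding up the points of a finite subscheme $\xi\subseteq A$, with their multiplicities, gives a point $s(\xi)\in A$. The generalized Kummer variety
\[ \Kum_n(A)=\{\xi\in A^{[n+1]} \mid s(\xi)=0\} \]
is a hyperk\"ahler manifold of dimension $2n$ \cite{Bea83}. The Hilbert--Chow morphism $\HC$ maps it onto the singular Kummer variety $\Sigma_n(A)\subseteq A^{(n+1)}$, contracting the divisor $E\sim 2\delta$ of nonreduced schemes. Projective models of these manifolds are studied in \cite{BMT,Var,ABGR}, and a locally complete family of fourfolds is the subject of the recent preprint \cite{GRS}. The purpose of this paper is to simplify the proof of the main theorem of Agostini, Beri, Giovenzana and R\'ios Ortiz \cite{ABGR}.

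Throughout, $A$ is the Jacobian of an arbitrary smooth projective curve $C$ of genus two, $\Theta\subseteq A$ is the symmetric theta divisor given by an odd theta characteristic, and $\Theta_a=\Theta+a$. We write $\mu_n(\Theta)$ for the line bundle on $\Kum_n(A)$ obtained by symmetrizing $\Theta$, and $\varphi_B$ for the map defined by the complete linear system of a line bundle $B$. The first model is the following.

\begin{ThmA}
For every $n\geq 2$, the map
\[ u\colon \Sigma_n(A)\longrightarrow |(n+1)\Theta|;\quad [a_0,\dots,a_n]\mapsto \Theta_{a_0}+\dots+\Theta_{a_n} \]
is a closed embedding. The bundle $\mu_n(\Theta)$ is globally generated, and $\varphi_{\mu_n(\Theta)}=u\circ\HC$.
\end{ThmA}

This is \cite[Theorem A]{ABGR}, except that there $u$ is shown to be an embedding only for $n\leq 2$. The case $n=2$ is obtained from \cite{BMT} and the moduli space $\mathcal{SU}_C(3)$, and the general case is stated as an expectation in \cite[Section 9]{ABGR}. We compute the differential of $u$ directly.
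\medskip

For the second model, embed $A$ in $\Pd^8=\PP(H^0(A,3\Theta)^\vee)$ and write $\ell(Y)$ for the linear span of a subscheme $Y\subseteq A$. The surface $A$ is the singular locus of the \emph{Coble cubic}, whose partial derivatives define the polar map $\cD\colon \Pd^8\dashrightarrow \PP^8=|3\Theta|$. Let $F\subseteq\Kum_2(A)$ be the locus of schemes lying on a translate of $\Theta$. The main result is \cite[Theorem B]{ABGR}:

\begin{ThmB}
Set $H=\mu_2(\Theta)$ and $D=\mu_2(2\Theta)-\delta$.
\begin{enumerate}
\item Both $H$ and $D$ are globally generated, and the following diagram commutes:
\[
\begin{tikzcd}
& \Kum_2(A)\ar[ld,"\varphi_D"']\ar[rd,"\varphi_H"]\\
\Pd^8\ar[rr,dashed,"\cD"]&&\PP^8
\end{tikzcd}
\]
\item If $\xi=\{a,b,c\}\in\Kum_2(A)$ is reduced, then $\ell(\Theta_a)\cap\ell(\Theta_b)\cap\ell(\Theta_c)$ consists of the single point $\varphi_D(\xi)$, and $\varphi_H(\xi)=\Theta_a+\Theta_b+\Theta_c$.
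\item The map $\varphi_H$ is the contraction of $E$ given by Theorem A. The locus $F$ is a divisor, which $\varphi_D$ contracts onto $A$, and $\varphi_D$ embeds $\Kum_2(A)\setminus F$ into $\Pd^8\setminus A$.
\item The fourfold $\varphi_D(\Kum_2(A))$ has degree $36$ and equals $\Sing(\Sec(A))$, where $\Sec(A)\subseteq\Pd^8$ is the secant variety.
\end{enumerate}
\end{ThmB}

The only earlier proof known to us is the one in \cite{ABGR}.\footnote{The preprint \cite{GRS} refers to \cite{ABGR}. We have not seen its full text, and we do not use it.} It starts from the line bundle $D$. Nefness is deduced from the description of wall divisors, and global generation from the trisecants of the Kummer quartic. Secant lines that meet are then classified by a Reider-type theorem, $\varphi_D$ is examined on each kind of fiber of $\HC$, and the smooth locus of $\Sec(A)$ is found with a refined Terracini lemma.

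We need none of these steps, because we start from the \emph{inverse} of $\varphi_D$. For $\lambda\in\Pd^8$, the set
\[ Z_\lambda=\{a\in A\mid \lambda\in\ell(\Theta_a)\} \]
is the zero locus of a section of a vector bundle, so it has a scheme structure. For a finite subscheme $\xi\subseteq A$, consider the linear space
\[ \Lambda_\xi=\{\lambda\in\Pd^8\mid \xi\subseteq Z_\lambda\}. \]
Our main ingredient computes these spaces, for reduced and nonreduced schemes at once.

\begin{ThmC}\leavevmode
\begin{enumerate}
\item The spaces $\Lambda_\zeta$ with $\zeta\in A^{[2]}$ are exactly the secant and tangent lines of $A$.
\item Let $\xi\in A^{[3]}$. If $\xi\subseteq\Theta_e$, then $\Lambda_\xi=\{e\}$. If $\xi$ lies on no translate of $\Theta$, then $\Lambda_\xi$ is one point outside $A$ when $s(\xi)=0$, and is empty otherwise.
\item If $\lambda\notin A$, then $Z_\lambda$ is finite, of length at most three.
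\end{enumerate}
\end{ThmC}

Part (2) defines a morphism $\psi\colon\xi\mapsto\Lambda_\xi$ on all of $\Kum_2(A)$. By (3), it has the inverse $\lambda\mapsto Z_\lambda$ away from $F$. The same assignment inverts the parametrization of $\Sec(A)$ in (1) away from the image of $\psi$. We identify $\psi^*\sO(1)$ with $D$ only afterwards, so that global generation requires no argument.
\medskip

Several ideas are borrowed. The scheme $\xi^\perp$ used below is the theta-dual of Pareschi and Popa \cite{PP}, in the form used by Gulbrandsen and Lahoz \cite{GL}. Its reflexivity in length two appears in the work of Maciocia \cite{Mac}, and it is the involution $\tau$ of \cite{ABGR}. Our use of the Koszul complex follows the pattern of the Cayley--Bacharach theorem for vector bundles \cite{GH}. The description of $\cD$ on secant lines by three translates of $\Theta$ goes back to Ortega \cite{Ort}, and the spaces $\ell(\Theta_a)$ were studied by Nguyen \cite{Ngu}. The ruling of $F$ is described in \cite{HT,ABGR}. From \cite{ABGR} we also keep the identification of $u\circ\HC$ with $\varphi_{\mu_n(\Theta)}$, for which see also \cite{Var}, and the use of three concurrent secants to see that $\Sec(A)$ is not normal.
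\medskip

Section \ref{sec:prelim} lists the results that we quote, none of which comes from \cite{ABGR}. Theorem C is proved in Section \ref{sec:finite}, Theorem A in Section \ref{sec:embedding}, and Theorem B in Section \ref{sec:contraction}.

\section{Preliminaries}\label{sec:prelim}

Projective spaces and bundles parametrize lines, and we use the same letter for a nonzero vector and the point it defines. Line bundles are written additively or multiplicatively, as convenient.

\subsection{Jacobian surfaces}\label{sec:jac}
The facts in this paragraph can be found in \cite{BL}. If $\eta$ is the chosen theta characteristic, then $x\mapsto x-\eta+a$ is an isomorphism $C\to\Theta_a$. The Gauss map of $\Theta$ is the canonical map of $C$, so it is not constant. We have $(\Theta^2)=2$, and $\Theta_a\sim\Theta_b$ only for $a=b$. By the theorem of the square,
\begin{equation}\label{eq:square}
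\Theta_{a_1}+\dots+\Theta_{a_m}\sim\Theta_{a_1+\dots+a_m}+(m-1)\Theta .
\end{equation}
Say that a line bundle has \emph{class $k$} if it is algebraically equivalent to $k\Theta$. For $k\neq0$, its cohomology has dimension $k^2$ and is concentrated in degree $0$ if $k>0$, and in degree $2$ if $k<0$. It is globally generated for $k\geq2$ and very ample for $k\geq3$. For $k\geq 1$, the theta group acts irreducibly on $H^0(A,k\Theta)$, so no nonempty proper linear subspace of $|k\Theta|$ is invariant under $A[k]$.

Let $p_1,p_2\colon A\times A\to A$ be the projections, and let $\cT\subseteq A\times A$ be the pullback of $\Theta$ under $(a,x)\mapsto x-a$. This divisor is invariant under exchanging the factors, and $\sO(\cT)$ is a Poincar\'e bundle twisted by $\sO(\Theta)\boxtimes\sO(\Theta)$. Hence Mukai's theorem \cite[Theorem 2.2]{Muk} says that
\begin{equation}\label{eq:mukai}
\Phi=Rp_{2*}\bigl(p_1^*(-)\otimes\sO(\cT)\bigr)
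\end{equation}
is an autoequivalence of the bounded derived category of $A$. We use this once, to compute a $\Hom$ group.

\subsection{The Coble cubic}
Put $L=\sO_A(3\Theta)$ and $V=H^0(A,L)$, so that $\Pd^8=\PP(V^\vee)$ and $\PP^8=\PP(V)$. The Coble cubic is the unique cubic hypersurface in $\Pd^8$ with singular locus $A$ \cite{Cob,Bar,Bea03}. If $f$ is the symmetric trilinear form on $V^\vee$ defining it, then
\[ \cD(\lambda)=f(\lambda,\lambda,-), \]
and this linear form is zero exactly when $\lambda\in A$. We need only this set-theoretic statement.

\subsection{Generalized Kummer varieties}\label{sec:kum}
A vector bundle $B$ on $A$ gives a tautological bundle $B^{[m]}$ on $A^{[m]}$, with fiber $H^0(B|_\xi)$ at $\xi$. On $\Kum_2(A)$ there is the standard formula
\begin{equation}\label{eq:det}
\det \sO(k\Theta)^{[3]}=kH-\delta .
\end{equation}
For $n\geq2$, the Beauville--Bogomolov form of $\Kum_n(A)$ satisfies $q(\mu_n(k\Theta)-l\delta)=2k^2-2(n+1)l^2$, and the Riemann--Roch formula for a line bundle $B$ is
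\[ \chi(B)=(n+1)\binom{q(B)/2+n}{n}, \]
see \cite{Bea83,Nie}. For $n=2$ its leading term gives $(B^4)=9q(B)^2$. Both $\mu_n(\Theta)$ and $D$ have $q=2$. A globally generated $B$ with $q(B)=2$ is big and nef, so Kawamata--Viehweg vanishing gives
\begin{equation}\label{eq:h0}
h^0(\Kum_n(A),B)=(n+1)^2 .
\end{equation}

\section{Finite subschemes of Jacobian surfaces}\label{sec:finite}

\subsection{Theta-duals and linear spaces}
Let $\theta$ be a section of $\sO(\cT)$ with divisor $\cT$. For a subscheme $\xi\subseteq A$ of length $m$, set
\[ G_\xi=p_{2*}\bigl(\sO(\cT)|_{\xi\times A}\bigr)=\Phi(\sO_\xi). \]
This is a vector bundle of rank $m$ on $A$, with a section $\theta_\xi$ induced by $\theta$. For reduced $\xi$ it is $\bigoplus_{a\in\xi}\sO(\Theta_a)$, with its obvious section. In general, a composition series of $\sO_\xi$ exhibits $G_\xi$ as an iterated extension of the $\sO(\Theta_a)$, where $a$ runs over the points of $\xi$ with multiplicity. Thus $\wedge^iG_\xi$ is an iterated extension of line bundles of class $i$, and by \eqref{eq:square}
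\begin{equation}\label{eq:detG}
\det G_\xi\cong\sO\bigl(\Theta_{s(\xi)}+(m-1)\Theta\bigr).
\end{equation}

The \emph{theta-dual} $\xi^\perp$ is the zero scheme of $\theta_\xi$. It is the largest closed subscheme $Y\subseteq A$ with $\xi\times Y\subseteq\cT$. Since $\cT$ is symmetric, for finite subschemes $\xi,\zeta$ we have
\begin{equation}\label{eq:sym}
\zeta\subseteq\xi^\perp\iff\xi\subseteq\zeta^\perp .
\end{equation}
In particular, $e\in\xi^\perp$ if and only if $\xi\subseteq\Theta_e$.

Next, consider
\[ \cE=R^2p_{1*}\bigl(\sO(\cT)\otimes p_2^*L^{-1}\bigr). \]
The line bundle in parentheses has class $-2$ on the fibers of $p_1$, so $\cE$ is locally free of rank four and its formation commutes with base change. Serre duality gives $V^\vee=H^2(A,L^{-1})$, and multiplication by $\theta$ gives a map $V^\vee\otimes\sO_A\to\cE$. We define $Z_\lambda$ as the zero scheme of the section of $\cE$ induced by $\lambda\in V^\vee$. By base change, $H^0(\cE|_\xi)=H^2(A,G_\xi\otimes L^{-1})$. Therefore
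\begin{equation}\label{eq:W}
\Lambda_\xi=\PP(W_\xi),\qquad W_\xi=\ker\bigl(H^2(A,L^{-1})\xrightarrow{\ \theta_\xi\ }H^2(A,G_\xi\otimes L^{-1})\bigr).
\end{equation}
Note that $\zeta\subseteq\xi$ implies $\Lambda_\xi\subseteq\Lambda_\zeta$.

\begin{Lem}\label{lem:cut}
We have $\Lambda_\xi\cap A=\xi^\perp$ as schemes. If $\xi$ is reduced, then $\Lambda_\xi=\bigcap_{a\in\xi}\ell(\Theta_a)$.
\end{Lem}
\begin{proof}
Dualizing \eqref{eq:W}, the linear forms vanishing on $\Lambda_\xi$ are the image of the contraction with $\theta_\xi$,
\[ H^0(A,G_\xi^\vee\otimes L)\longrightarrow H^0(A,L). \]
The bundle $G_\xi^\vee\otimes L$ is an iterated extension of line bundles of class $2$. These are globally generated and have no $H^1$, so $G_\xi^\vee\otimes L$ is globally generated. Hence our linear forms generate the image of the sheaf map $G_\xi^\vee\otimes L\to L$, which is $\mathscr{I}_{\xi^\perp}\otimes L$. For reduced $\xi$, the space of linear forms is $\sum_{a\in\xi}H^0(A,L(-\Theta_a))$.
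\end{proof}

\subsection{A Koszul complex}
Let $Q_\xi$ be the cokernel of $\theta_\xi\wedge-\colon G_\xi\to\wedge^2G_\xi$.

\begin{Lem}\label{lem:koszul}
If $\xi^\perp$ is finite or empty, then $W_\xi\cong H^0(A,Q_\xi\otimes L^{-1})$.
\end{Lem}
\begin{proof}
Since $\theta_\xi$ vanishes in codimension at least two, its Koszul complex is exact at the first two places. This gives an exact sequence
\[ 0\longrightarrow L^{-1}\longrightarrow G_\xi\otimes L^{-1}\longrightarrow\wedge^2G_\xi\otimes L^{-1}\longrightarrow Q_\xi\otimes L^{-1}\longrightarrow0 . \]
The two middle terms are iterated extensions of line bundles of class $-2$ and $-1$ respectively, so they have $H^0=H^1=0$. If $S$ is the image of the map between them, the connecting homomorphisms give $H^0(Q_\xi\otimes L^{-1})\cong H^1(S)\cong W_\xi$.
\end{proof}

We now apply this to schemes of length two, three and four.

\begin{proof}[Proof of Theorem C]
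(1) Let $\zeta\in A^{[2]}$. If $\zeta=\{a,b\}$, then $\zeta^\perp=\Theta_a\cap\Theta_b$ is finite. If $\zeta$ is a tangent direction $v$ at $a$, then $e\in\zeta^\perp$ means that $\Theta$ passes through $a-e$ with direction $v$. So $\zeta^\perp$ is again finite, as the Gauss map is not constant. In both cases its length is $c_2(G_\zeta)=(\Theta^2)=2$. By \eqref{eq:sym} we have $\zeta\subseteq\zeta^{\perp\perp}$, and comparing lengths,
\begin{equation}\label{eq:reflexive}
\zeta^{\perp\perp}=\zeta .
\end{equation}
Here $Q_\zeta=\det G_\zeta|_{\zeta^\perp}$, so $\Lambda_\zeta$ is a line by Lemma \ref{lem:koszul}. It contains $\zeta^\perp$ by Lemma \ref{lem:cut}, whence
\begin{equation}\label{eq:line}
\Lambda_\zeta=\ell(\zeta^\perp).
\end{equation}
By \eqref{eq:reflexive}, every subscheme of length two is of the form $\zeta^\perp$.
\smallskip

(2) Choose $\zeta\subseteq\xi$ of length two, so that $\Lambda_\xi\subseteq\Lambda_\zeta$. If equality held, Lemma \ref{lem:cut} would give $\zeta^\perp=\xi^\perp$, and then $\xi\subseteq\zeta^{\perp\perp}=\zeta$ by \eqref{eq:sym}, which is absurd. So $\Lambda_\xi$ has at most one point. If $\xi\subseteq\Theta_e$, then $e\in\xi^\perp\subseteq\Lambda_\xi$, and we are done.

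Otherwise $\Lambda_\xi\cap A=\xi^\perp=\emptyset$. The whole Koszul complex of $\theta_\xi$ is then exact, so $Q_\xi\cong\det G_\xi$. Lemma \ref{lem:koszul} and \eqref{eq:detG} give
\[ W_\xi\cong H^0(A,\Theta_{s(\xi)}-\Theta), \]
which is nonzero exactly when $s(\xi)=0$.
\smallskip

(3) If the claim fails, $Z_\lambda$ contains a subscheme $\xi$ of length four. By (2), applied to a subscheme of length three, $\Lambda_\xi=\{\lambda\}$. As $\lambda\notin A$, Lemma \ref{lem:cut} gives $\xi^\perp=\emptyset$. The Koszul complex is again exact, and so
\[ Q_\xi\cong\ker\bigl(\theta_\xi\wedge-\colon\wedge^3G_\xi\to\det G_\xi\bigr). \]
Under the isomorphism $\wedge^3G_\xi\cong G_\xi^\vee\otimes\det G_\xi$, this map is evaluation at $\theta_\xi$. Put $c=s(\xi)$. Then $\det G_\xi\otimes L^{-1}\cong\sO(\Theta_c)=G_c$ by \eqref{eq:detG}, and Lemma \ref{lem:koszul} becomes
\[ W_\xi\cong\{h\in\Hom(G_\xi,G_c)\mid h(\theta_\xi)=0\}. \]
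Since \eqref{eq:mukai} is fully faithful, $\Hom(G_\xi,G_c)=\Hom(\sO_\xi,\sO_c)$. This group is zero if $c\notin\xi$. If $c\in\xi$, it is spanned by the restriction map, which sends $\theta_\xi$ to $\theta_c\neq0$. Thus $W_\xi=0$, contradicting $\lambda\in\Lambda_\xi$.
\end{proof}

\subsection{Linear spaces in families}
The following lemma will be applied both to $\Kum_2(A)$ and to $A^{[2]}$.

\begin{Lem}\label{lem:family}
Let $Y\subseteq A^{[m]}$ be a closed subvariety on which $\dim W_\xi$ is constant and positive. Then the $W_\xi$ are the fibers of a subbundle $\cW\subseteq V^\vee\otimes\sO_Y$. Let $\alpha\colon\PP(\cW)\to\Pd^8$ be the induced morphism, and let $\Omega\subseteq\Pd^8$ be an open set such that $Z_\lambda$ is finite of length at most $m$ for all $\lambda\in\Omega$. Then $\alpha^{-1}(\Omega)\to\Omega$ is a closed embedding.
\end{Lem}
\begin{proof}
The map $V^\vee\otimes\sO_Y\to\cE^{[m]}|_Y$ has kernel $W_\xi$ at $\xi$. Its rank is constant and $Y$ is reduced, so its kernel $\cW$ and its image are subbundles. The scheme-theoretic fiber $\alpha^{-1}(\lambda)$ is therefore the zero scheme of the section of $\cE^{[m]}|_Y$ induced by $\lambda$. A morphism $T\to Y$ factors through this zero scheme exactly when the corresponding family $\Xi\subseteq T\times A$ lies in $T\times Z_\lambda$.

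Suppose that this happens with $\lambda\in\Omega$ and $T\neq\emptyset$. Then $\sO_{T\times Z_\lambda}\to\sO_\Xi$ is a surjection from a free $\sO_T$-module of rank at most $m$ to a locally free one of rank $m$. It is an isomorphism, so the family is constant and equal to $Z_\lambda$. Hence every nonempty fiber of $\alpha$ over $\Omega$ is one reduced point. A proper morphism with this property is a closed embedding.
\end{proof}

\section{An embedding of singular Jacobian Kummer varieties}\label{sec:embedding}

The computation of the differential below is a higher order version of the classical one in the proof of Lefschetz's embedding theorem.

\begin{proof}[Proof of Theorem A]
By \eqref{eq:square}, the divisors $\sum\Theta_{a_i}$ define a symmetric morphism from $\{\sum a_i=0\}\subseteq A^{n+1}$ to $|(n+1)\Theta|$, which descends to $u$. A divisor determines its components and their multiplicities, so $u$ is injective. As $u$ is proper, it is a closed embedding once it is injective on Zariski tangent spaces.

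Let $\vartheta$ be a theta function for $\Theta$ on the universal cover $\CC^2$ of $A$. Fix a point of $\Sigma_n(A)$, consisting of distinct points $b_j$ with multiplicities $m_j$, and lift the $b_j$ to $\CC^2$. Nearby cycles consist of points $b_j+t_{jk}$, with $1\leq k\leq m_j$ and $t_{jk}\in\CC^2$ small. The analytic local ring $(R,\mathfrak m)$ of $A^{(n+1)}$ at our point is the ring of germs in $t=(t_{jk})$ that are symmetric in $k$ for each $j$. The polynomials with this symmetry are generated by the power sums
\[ \sigma_{j,I}=\sum_k t_{jk}^I,\qquad I\in\mathbb N^2\setminus\{0\}, \]
and finitely many of these suffice \cite[Chapter II, \S3]{Wey}. So the $\sigma_{j,I}$ span $\mathfrak m/\mathfrak m^2$, and elements of $R$ vanishing to high enough order in $t$ lie in $\mathfrak m^2$.

On $\Sigma_n(A)$ we have $\sum t_{jk}=0$, so there the functions
\[ h_t(z)=\prod_{j,k}\vartheta(z-b_j-t_{jk}) \]
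all have the same factor of automorphy, and $u$ is the map $t\mapsto[h_t]$. Let $v\colon R\to\CC$ be a tangent vector to $\Sigma_n(A)$ with $du(v)=0$. Then $v(h_t)$ is a multiple of $h_0$, that is, $v(\log h_t(z))$ does not depend on $z$. Taylor expansion in $t$ turns this into
\begin{equation}\label{eq:log}
\sum_jP_j(\partial)\log\vartheta(z-b_j)=\text{constant},\qquad P_j(\partial)=\sum_{I\neq0}\frac{(-1)^{|I|}}{I!}\,v(\sigma_{j,I})\,\partial^I,
\end{equation}
where the sums are finite. Suppose that some $P_j$ is nonzero, with leading form $P$ of degree $d\geq1$. The holomorphic function $\vartheta^d\cdot P_j(\partial)\log\vartheta$ restricts on $\{\vartheta=0\}$ to
\[ (-1)^{d-1}(d-1)!\,P(\partial_1\vartheta,\partial_2\vartheta), \]
which is not identically zero, because the Gauss map is not constant. So the $j$-th term of \eqref{eq:log} has a pole along $\Theta_{b_j}$. No other term does, a contradiction. Hence $v(\sigma_{j,I})=0$ for all $j$ and $I$, and $v=0$.

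Finally, the hyperplane of divisors through $0\in A$ pulls back under $u$ to the divisor with local equation $\prod_i\vartheta(-a_i)$. Since $\Theta$ is symmetric, this gives $(u\circ\HC)^*\sO(1)\cong\mu_n(\Theta)$, which is thus globally generated. The image of $u$ is invariant under $A[n+1]$, so it spans $|(n+1)\Theta|$. By \eqref{eq:h0}, the linear system defining $u\circ\HC$ is complete.
\end{proof}

\section{A contraction via linear spaces}\label{sec:contraction}

From now on we write $K=\Kum_2(A)$ and $U=K\setminus F=\{\xi\in K\mid\xi^\perp=\emptyset\}$. By Theorem C(2), $\Lambda_\xi$ is a point for every $\xi\in K$. Lemma \ref{lem:family} then gives a morphism
\[ \psi\colon K\longrightarrow\Pd^8;\quad\xi\mapsto\Lambda_\xi . \]
We set $N=\psi(K)$ and $M=\psi^*\sO(1)$.

\begin{Prop}\label{prop:contraction}
The locus $F$ is an irreducible divisor, with $\psi^{-1}(A)=F$ and $\psi(F)=A$. The restriction $\psi\colon U\to\Pd^8\setminus A$ is a closed embedding.
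\end{Prop}
\begin{proof}
The equality of sets $\psi^{-1}(A)=F$ is contained in Theorem C(2). The last statement follows from Theorem C(3) and Lemma \ref{lem:family}.

A subscheme of length three of $\Theta_e\cong C$ is an effective divisor $\Delta$ of degree three, and it belongs to $K$ exactly when $\Delta\in|3\eta-3e|$. The pairs $(\Delta,e)$ satisfying this condition form a $\PP^1$-bundle over $A$, pulled back from $C^{(3)}\to\operatorname{Pic}^3(C)$. This bundle maps onto $F$, and $\psi$ sends the image of $(\Delta,e)$ to $e$. Hence the map onto $F$ is bijective, and the remaining claims follow.
\end{proof}

\subsection{The polar map}

\begin{Prop}\label{prop:duality}
On $U$ we have an equality of morphisms $\cD\circ\psi=\varphi_H$.
\end{Prop}
\begin{proof}
The left side is a morphism because $\psi(U)$ avoids $A$. So it suffices to treat a general $\xi=\{a,b,c\}\in U$. The differences of $a,b,c$ are general points of $A$, so the curves $\Theta_a,\Theta_b,\Theta_c$ meet pairwise transversally. They have no common point, since $\xi^\perp=\emptyset$.

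By \eqref{eq:line}, the point $\lambda=\psi(\xi)\notin A$ lies on $\ell(\Theta_a\cap\Theta_b)$. Write $\lambda=x+y$, where $x,y\in V^\vee$ represent the two points of $\Theta_a\cap\Theta_b$. We have $f(z,z,-)=0$ for all $z$ in the affine cone over $A$. Differentiating, $f(z,z',-)=0$ whenever $z'$ is tangent to the cone at $z$. Therefore the linear form
\[ \cD(\lambda)=f(x+y,x+y,-)=2f(x,y,-) \]
vanishes on the tangent spaces at $x$ and at $y$. In other words, the divisor $\cD(\lambda)\in|3\Theta|$ is singular at both points of $\Theta_a\cap\Theta_b$. The same holds for $\Theta_a\cap\Theta_c$, so $\cD(\lambda)$ has four distinct singular points on $\Theta_a$. As $2\cdot4>6=(3\Theta\cdot\Theta_a)$, it contains $\Theta_a$. By symmetry it contains $\Theta_a+\Theta_b+\Theta_c=\varphi_H(\xi)$. Both divisors belong to $|3\Theta|$, so they are equal.
\end{proof}

\subsection{The line bundle}

\begin{Prop}\label{prop:class}
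We have $M\cong D$.
\end{Prop}
\begin{proof}
We first work on $U$. Applying the definition of $G_\xi$ to the universal subscheme gives a bundle $\cG$ of rank three on $K\times A$, with a section that vanishes nowhere on $U\times A$. Its determinant restricts to $L$ on each $\{\xi\}\times A$ by \eqref{eq:detG}, and to $\det\sO(\Theta)^{[3]}=H-\delta$ on $K\times\{0\}$. By the seesaw principle, $\det\cG\cong(H-\delta)\boxtimes L$.

Let $\pi\colon U\times A\to U$ be the projection. On $U\times A$ we have the exact Koszul complex
\[ 0\longrightarrow L^{-1}\longrightarrow\cG\otimes L^{-1}\longrightarrow\wedge^2\cG\otimes L^{-1}\longrightarrow\pi^*(H-\delta)\longrightarrow0 . \]
As in Lemma \ref{lem:koszul}, the middle terms have $\pi_*=R^1\pi_*=0$, and so
\[ (H-\delta)|_U\cong\ker\bigl(V^\vee\otimes\sO_U\to R^2\pi_*(\cG\otimes L^{-1})\bigr). \]
By \eqref{eq:W} and base change, the right side is the line subbundle with fibers $W_\xi$, which is $M^{-1}|_U$. On the other hand, $\cD$ is given by quadrics with no common zero on $\psi(U)$, so Proposition \ref{prop:duality} gives $H|_U\cong2M|_U$. Adding the two relations, we find $D|_U\cong M|_U$. Since $F$ is irreducible, there are integers $i,j$ with
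\begin{equation}\label{eq:ij}
M-D\sim iF,\qquad 2M-H\sim jF .
\end{equation}

Now choose $e\in A$ general, so that the pencil $|3\eta-3e|$ has no base points. It defines a triple cover $g\colon\Theta_e\to\PP^1$, whose fibers give a map $r\colon\PP^1\to F$. The bundle
\[ r^*\sO(k\Theta)^{[3]}=g_*\bigl(\sO(k\Theta)|_{\Theta_e}\bigr) \]
has rank $3$ and Euler characteristic $2k-1$, hence degree $2k-4$. By \eqref{eq:det}, $\deg r^*D=0$ and $\deg r^*H=2$. Also $\deg r^*M=0$, because $\psi\circ r$ is constant. The second relation in \eqref{eq:ij} shows that $\deg r^*\sO(F)\neq0$, and then the first shows that $i=0$.
\end{proof}

\subsection{The secant variety}

\begin{Prop}\label{prop:secant}
We have $N=\Sing(\Sec(A))$.
\end{Prop}
\begin{proof}
By Theorem C(1) and Lemma \ref{lem:family}, the lines $\Lambda_\zeta$ form a $\PP^1$-bundle $X$ over $A^{[2]}$. It is a smooth irreducible fivefold, and $\alpha\colon X\to\Pd^8$ has image $\Sec(A)$. The points of $\alpha^{-1}(\lambda)$ correspond to the subschemes of length two of $Z_\lambda$.

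If $Z_\lambda$ contains a subscheme of length three, then $\lambda\in A\cup N=N$ by Theorem C(2). So Lemma \ref{lem:family} applies with $m=2$ and $\Omega=\Pd^8\setminus N$. It shows that $\Sec(A)\setminus N$ is isomorphic to an open subset of $X$, and hence is smooth.

Now let $\lambda=\psi(\xi)$ with $\xi\in U$ reduced. Then $Z_\lambda=\xi$ by Theorem C(3), so $\alpha^{-1}(\lambda)$ consists of three points. In particular $\Sec(A)$ has dimension five. It is therefore not contained in $N$, and $X\to\Sec(A)$ is birational by the previous paragraph. The fiber over $\lambda$ is disconnected, so $\Sec(A)$ is not normal at $\lambda$, by Zariski's main theorem. Such points are dense in $N$, and the singular locus is closed.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem B]
The assertions concerning only $H$ are the case $n=2$ of Theorem A. By Proposition \ref{prop:class}, $D\cong\psi^*\sO(1)$ is globally generated. The image $N$ contains $A$, so it spans $\Pd^8$, and the pullback $V\to H^0(K,D)$ is injective. It is an isomorphism by \eqref{eq:h0}, which means that $\psi=\varphi_D$.

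The diagram in (1) now commutes by Proposition \ref{prop:duality}. Part (2) follows from Lemma \ref{lem:cut}, and part (3) from Proposition \ref{prop:contraction}. Since $\varphi_D$ is birational onto $N$, this is a fourfold of degree $(D^4)=9q(D)^2=36$. Proposition \ref{prop:secant} completes the proof of (4).
\end{proof}

\end{document}
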